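\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Fractional porous-medium equation: the optimal scaling]{The optimal
scaling in the mean-field derivation of a porous-medium equation with
fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A system of $N$ Brownian particles in $\R^d$ is studied, in which the force is
the Riesz field of a nonlinear function of the empirical density, averaged over
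a distance $\beta$. Chen, Holzinger, J\"ungel, and Zamponi derived a fractional
porous-medium equation from this system when $\beta$ decays logarithmically in
$N$. It is proved here that the trajectories converge as soon as $\beta\to0$ and
$N\beta^d\to\infty$, for every order $0<s<1$ of the Riesz potential, with an
explicit rate, and without any need to regularize the kernel. The threshold is
sharp: if $N\beta^d$ has a finite positive limit, the particles still converge,
but the nonlinearity is replaced by a Poisson average. The proof uses no
gradient-flow structure. It rests on a multiscale estimate for the Dyson series
of the particle semigroup, in which reflection symmetry cancels the divergent
contributions of small scales.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper is concerned with the particle approximation of the equation
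\begin{equation}\label{1.eq}
  \pa_t\rho=\diver(\rho\na P),\quad P=(-\Delta)^{-s}f(\rho),\quad
  \rho(0)=\rho^0\quad\mbox{in }\R^d,
\end{equation}
where $d\ge2$, $0<s<1$, and $f$ is nondecreasing with $f(0)=0$. Here
$(-\Delta)^{-s}u=\K*u$ with the Riesz kernel $\K(x)=c_{d,s}|x|^{2s-d}$. The
equation goes back to \cite{CaVa11} for linear $f$ and to \cite{BIK11} for
powers.

Chen, Holzinger, J\"ungel, and Zamponi \cite{CHJZ22} derived \eqref{1.eq} from
$N$ Brownian particles, each of which evaluates the nonlinearity at the density
of the others, averaged over a distance $\beta$. Their result requires
$\beta^{-3d-7}\le\eps\log N$. However, a local density should be observable as
soon as a ball of radius $\beta$ contains many particles, that is, when
$N\beta^d\to\infty$. We prove that this condition suffices for all $0<s<1$, and
we identify the different limit that appears when $N\beta^d$ is of order one.

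\subsection{Problem setting}

We use the model of \cite{CHJZ22}. Let $\sigma>0$ be a diffusivity, and let
$f_\sigma$ and $\rho^0_\sigma$ be smooth approximations of $f$ and $\rho^0$. Let
$W_1\in C_0^\infty(\R^d)$ be an even probability density and
$W_\beta(x)=\beta^{-d}W_1(x/\beta)$. For $0<\zeta\le1$, we set
$\K_\zeta=(\K\omega_\zeta)*W_\zeta$, where $0\le\omega_\zeta\le1$ equals one for
$|x|\le1/\zeta$, vanishes for $|x|\ge2/\zeta$, and satisfies
$|\na\omega_\zeta|\le2\zeta$. We take this cutoff to be even. We also allow the
unregularized kernel $\K_0:=\K$.

On the {\em microscopic level}, the positions solve
\begin{equation}\label{1.X}
\begin{aligned}
  &dX_i^N=-(\na\K_\zeta*g_i)(X_i^N)dt+\sqrt{2\sigma}\,dB_i,\quad
  X_i^N(0)=\xi_i,\quad i=1,\ldots,N,\\
  &g_i(y)=f_\sigma\bigg(\frac1N\sum_{j\neq i}W_\beta(y-X_j^N)\bigg).
\end{aligned}
\end{equation}
The Brownian motions $B_i$ and the initial positions $\xi_i$ are all
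independent, and each $\xi_i$ has the density $\rho_\sigma^0$.

Our {\em intermediate level} differs from that of \cite{CHJZ22}, since it retains
the fluctuations of the number of neighbors. Let $\Pi_u$ be a Poisson point
process on $\R^d$ with constant intensity $u\ge0$. For $0<\lambda<\infty$, define
\begin{equation}\label{1.F}
  F_\lambda(u)=\E f_\sigma\bigg(\frac1\lambda\sum_{z\in\Pi_{\lambda u}}
  W_1(z)\bigg),\qquad F_\infty:=f_\sigma.
\end{equation}
Let $\rho^\lambda$ be the solution to
\begin{equation}\label{1.rho}
  \pa_t\rho^\lambda=\sigma\Delta\rho^\lambda-\diver(\rho^\lambda V^\lambda),
  \quad V^\lambda=-\na\K*F_\lambda(\rho^\lambda),\quad
  \rho^\lambda(0)=\rho_\sigma^0.
\end{equation}
It is the common density of the independent processes
\begin{equation}\label{1.hatX}
  d\widehat X_i^\lambda=V^\lambda(\widehat X_i^\lambda,t)dt
  +\sqrt{2\sigma}\,dB_i,\quad\widehat X_i^\lambda(0)=\xi_i.
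\end{equation}
The {\em macroscopic level} is the case $\lambda=\infty$. The function
$\rho_\sigma:=\rho^\infty$ solves the viscous version of \eqref{1.eq}, and
\eqref{1.eq} itself is obtained as $\sigma\to0$.

\subsection{State of the art}

Put $a=\min\{1,d-2s\}$. Theorem 2 of \cite{CHJZ22} states that
\begin{equation}\label{1.old}
  \E\Big(\sup_{0<t<T}\max_{i}|(X_i^N-\widehat X_i^\infty)(t)|\Big)
  \le C(\beta+\zeta^a)
\end{equation}
if $\beta^{-3d-7}\le\eps\log N$ and $\zeta^{-2s-1}\le C_1N^{1/4}$. The logarithm
comes from a Gronwall argument with the Lipschitz constant of the force, as in
\cite{FiPh08,JoMe98}. We know of no later improvement of this scaling for system
\eqref{1.X}.

For other models, more is known. Oelschl\"ager derived the quadratic
porous-medium equation from pair interactions, with noise in the range
$N\beta^{d+2}\gg1$ \cite{Oel85} and without noise in the range $N\beta^d\gg1$
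\cite{Oel90}. Algebraic scalings with rates have been obtained for forces
generated by pair interactions, by semigroup methods \cite{ORT23,ORT20} and by
relative entropy \cite{CGH25,CHH25}, and for a drift that depends locally on the
density \cite{BeMo26}. Pairwise Riesz interactions, which correspond to linear
$f$, can be treated without mollification by the modulated (free) energy
\cite{BJW19,Ser20}.

The closest recent result is due to Kim and Park \cite{KiPa26}. They reach the
full range $N\beta^d\to\infty$ for the local porous-medium equation with exponent
$m\ge2$, in the sense of the empirical measure at fixed times. Their particle
system is a gradient flow, and their proof is a dissipation estimate for a
modulated free energy. For nonlinear $f_\sigma$, the drift in \eqref{1.X} is in
general not the gradient of an $N$-particle energy, so this tool is not available
here. Likewise, the classical results at the scaling $N\beta^d\sim1$
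\cite{BuLe99,Var91} rely on Gibbs measures, while no invariant measures are known
for \eqref{1.X}.

\subsection{Main results and key ideas}

Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] Data: $d\ge2$, $0<s<1$, $\sigma>0$, $T>0$.
\item[(H2)] Initial datum: $\rho_\sigma^0\in C_0^\infty(\R^d)$ is a probability
density. We set $R_*=\|\rho^0_\sigma\|_\infty$.
\item[(H3)] Nonlinearity: $f_\sigma\in C^\infty([0,\infty))$ is nondecreasing,
$f_\sigma(0)=0$, and $f'_\sigma$ has compact support.
\item[(H4)] Scaling: $N\ge3$, $0<\beta\le1$, $0\le\zeta\le1$, and
$M:=N\beta^d\ge\lambda_0$ for an arbitrary fixed $\lambda_0>0$.
\end{enumerate}

Hypotheses (H2)--(H3) are satisfied by the approximations used in \cite{CHJZ22},
\begin{equation}\label{1.reg}
  f_\sigma(u)=\int_0^u\big(\Gamma_\sigma*(f'\mathrm{1}_{[0,\infty)})\big)(w)\,
  \widetilde\Xi(\sigma w)dw,\quad
  \rho_\sigma^0=\kappa_\sigma(W_\sigma*\rho^0)\,\Xi(\sigma\,\cdot),
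\end{equation}
where $\Gamma_\sigma$ is a mollifier, $\Xi$ and $\widetilde\Xi$ are smooth
compactly supported cutoffs equal to one on the unit ball, and $\kappa_\sigma$
normalizes the mass. Hypothesis (H4) only says that $\beta$ is not much smaller
than the typical distance between neighboring particles.

\begin{theorem}[Error estimate for the stochastic system]\label{thm.error}
Let (H1)--(H4) hold, and set $a=\min\{1,d-2s\}$ and
$c=\min\{s,1/4\}^2/(360d^4)$. There exists $C>0$, independent of $N$, $\beta$,
and $\zeta$, such that
\begin{align}
  \E\Big(\sup_{0<t<T}\max_{i=1,\ldots,N}|(X_i^N-\widehat X_i^M)(t)|\Big)
  &\le C\big(\beta^2+\zeta^{1+a}+N^{-c}\big),\label{1.errM}\\
  \E\Big(\sup_{0<t<T}\max_{i=1,\ldots,N}|(X_i^N-\widehat X_i^\infty)(t)|\Big)
  &\le C\Big(\beta^2+\zeta^{1+a}+N^{-c}+\frac{1}{N\beta^d}\Big).\label{1.err}
\end{align}
\end{theorem}

Thus $\beta=N^{-\nu}$ is allowed for every $0<\nu<1/d$, the number $N\beta^d$ may
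diverge arbitrarily slowly, and $\zeta$ need not be related to $N$. In the
logarithmic regime, \eqref{1.err} improves the bound in \eqref{1.old} to
$C(\beta^2+\zeta^{1+a})$. The exponent $c$ is small, and we do not claim that it
is optimal. In contrast, the condition $N\beta^d\to\infty$ and the last term in
\eqref{1.err} cannot be improved.

\begin{theorem}[Optimality of the scaling]\label{thm.sharp}
Let (H1)--(H3) hold and let $N\to\infty$.

{\em (i)} If $N\beta^d\to\lambda\in(0,\infty)$ and $\zeta\to0$, then
$\E(\sup_{t<T}\max_i|X_i^N-\widehat X_i^\lambda|)\to0$. The limit density
$\rho^\lambda$ coincides with $\rho_\sigma$ on $[0,T]$ if and only if
$F_\lambda=f_\sigma$ on $[0,R_*]$. This never happens if $f_\sigma\not\equiv0$ is
convex on $[0,\|W_1\|_\infty/\lambda]$.

{\em (ii)} Suppose that $f_\sigma$ is not linear on $[0,R_*]$. If
$N\beta^d\to\infty$, $N\beta^d\le N^{c/2}$, and $\zeta\le N^{-c}$, then the
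left-hand side of \eqref{1.err} is at least $1/(CN\beta^d)$ for large $N$.
\end{theorem}

If $f$ is convex, for instance $f(u)=u^m$ with $m\ge1$, then $f_\sigma$ in
\eqref{1.reg} is convex on $[0,1/\sigma]$. The convexity condition in (i) then
holds for every $\lambda\ge\sigma\|W_1\|_\infty$.

Let us describe the main difficulty. For independent particles, the force in
\eqref{1.X} with $\zeta=0$ has a variance of order $\beta^{4s-2}/(N\beta^d)$. If
$s<1/2$, this diverges in part of our range, so one cannot hope to compare the
forces at fixed times. They have to be averaged in time. The second-order effect
of the fluctuations is then formally a drift of order $\beta^{4s-1}/(N\beta^d)$,
which can still diverge if $s<1/4$, and more and more orders diverge as $s\to0$.
All these terms must cancel by reflection symmetry.

We treat all orders by one induction. We expand the semigroup of \eqref{1.X} in
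a Dyson series around independent Brownian motions, and we measure observables by
their response to the removal of particles. Reflecting the particles inside small
cubes shows that an odd force of range $r$ decays under the free evolution once
$t\gg r^2$ (Lemma \ref{lem.odd}). A dyadic decomposition in time then bounds the
$n$th Dyson term by $t^{n\min\{s,1/4\}}$, up to logarithms and uniformly in
$\beta$ (Proposition \ref{prop.dyson}). This has two consequences. The force may
be replaced in time integrals by its average over a short free evolution, which
produces $F_M$, and the empirical measure is a priori close to a smooth function.
A stability estimate for \eqref{1.rho} finishes the proof.

Several ingredients are borrowed. Scale-by-scale control of a drift by symmetry
is in the spirit of Bricmont and Kupiainen \cite{BrKu91}, and short-time
expansions around free motion are classical in hydrodynamic limits \cite{DePr91}.
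The dyadic decompositions are those of the sewing lemma \cite{Gub04} and its
stochastic version \cite{Le20}. We also use Russo's formula \cite{Rus81} and
Le~Cam's Poissonization \cite{LeC60}. The final stability step follows the
semigroup approach of \cite{FLO19,ORT23}.

Combining Theorem \ref{thm.error} with the limit $\sigma\to0$ from \cite{CHJZ22}
gives our last result.

\begin{theorem}[Propagation of chaos for \eqref{1.eq}]\label{thm.chaos}
Let $\rho^0$ be a bounded probability density with a finite moment of order
$2d/(d-2s)$. Let $f\in C^1([0,\infty))$ be nondecreasing, with $f(0)=0$ and
$u\mapsto uf(u)$ strictly convex, and define $f_\sigma$, $\rho_\sigma^0$ by
\eqref{1.reg}. Let $\beta_N\to0$, $\zeta_N\to0$, and $N\beta_N^d\to\infty$, and
denote by $\mathrm{P}^k_{N,\sigma}(t)$ the law of $(X_1^N,\ldots,X_k^N)(t)$. Then
there exist a sequence $\sigma_n\to0$, a weak solution $\rho$ to \eqref{1.eq},
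and indices $n(N)\to\infty$ such that for all $k\in\N$,
$$
  \lim_{n\to\infty}\lim_{N\to\infty}\mathrm{P}^k_{N,\sigma_n}(t)
  =\lim_{N\to\infty}\mathrm{P}^k_{N,\sigma_{n(N)}}(t)=\rho(t)^{\otimes k}
$$
weakly and uniformly in $t\in[0,T]$.
\end{theorem}

As in \cite{CHJZ22}, a subsequence in $\sigma$ is needed because uniqueness for
\eqref{1.eq} is open. We do not quantify $n(N)$.

Section \ref{sec.rho} contains the analysis of \eqref{1.rho}. The multiscale
estimates are proved in Section \ref{sec.semi} and the three theorems in Section
\ref{sec.mean}. Appendix \ref{sec.aux} collects some auxiliary inequalities.

\subsection*{Notation}

Constants $C$ may depend on the data in (H1)--(H3), on $W_1$ and $\lambda_0$, and
on auxiliary integers such as $m,n,p$, but never on $N$, $\beta$, $\zeta$. The
letter $L$ stands for a quantity of the form $C(\log N)^C$. Both may change from
line to line. We fix $R_0\ge1$ such that $W_1(x)=0$ for $|x|\ge R_0$, and we set
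$$
  \gamma=\min\{s,1/4\},\quad\alpha=1-2\gamma,\quad\theta=1-\gamma,
$$
so that $1-2s\le\alpha<\theta<1$. The heat semigroup $P_t=e^{\sigma t\Delta}$ on
$\R^d$ has the kernel $p_t$. We use the spaces $Y=L^2(\R^d)\cap C^\theta(\R^d)$
and $Z=L^2(\R^d)\cap L^\infty(\R^d)$, where $C^\theta$ consists of the bounded
H\"older continuous functions. Note that
$H^d(\R^d)\hookrightarrow Y\hookrightarrow Z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Analysis of equation \eqref{1.rho}}\label{sec.rho}

\subsection{Basic estimates}

For $t$ in bounded intervals, the heat semigroup satisfies
\begin{equation}\label{2.heat}
  t^{\theta/2}\|P_tu\|_Y+t^{(1+\theta)/2}\|\na P_tu\|_Y
  +t^{1/2}\|\na P_tu\|_\infty\le C\|u\|_Z.
\end{equation}
If $F'$ and $F''$ are bounded, the mean-value theorem gives
\begin{equation}\label{2.comp}
  \|F(u)-F(v)\|_Y\le C(\|F'\|_\infty+\|F''\|_\infty\|v\|_Y)\|u-v\|_Y.
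\end{equation}
Since $\na\K_\zeta$ is odd, we have for any $r>0$
\begin{equation}\label{2.pv}
  \na\K_\zeta*u(y)=\int_{\R^d}\na\K_\zeta(z)
  \big(u(y-z)-\mathrm{1}_{\{|z|\le r\}}u(y)\big)dz.
\end{equation}

\begin{lemma}[Kernel estimates]\label{lem.K}
For $0\le\zeta\le1$, it holds that $|\na\K_\zeta(z)|\le C(\zeta+|z|)^{2s-1-d}$ and
$$
  \|\na\K_\zeta*u\|_\infty\le C\|u\|_Y,\quad
  \|\na(\K_\zeta-\K)*u\|_\infty\le C\zeta^{1+a}(\|\na^2u\|_Y+\|u\|_1).
$$
\end{lemma}

\begin{proof}
The pointwise bound follows for $|z|\ge2R_0\zeta$ from
$|\na(\K\omega_\zeta)(y)|\le C|y|^{2s-1-d}$, and for $|z|\le2R_0\zeta$ by putting
the derivative on $W_\zeta$. Hence $|\na\K_\zeta(z)|\le C|z|^{-d-\alpha}$ in the
unit ball, and $\na\K_\zeta$ is bounded in $L^2\cap L^\infty$ outside of it,
because $d+2>4s$. The second estimate follows from \eqref{2.pv} with $r=1$. For
the third one, we write
$$
  \na(\K_\zeta-\K)*u=\na\K*(W_\zeta*u-u)-\na(\K(1-\omega_\zeta))*W_\zeta*u.
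$$
We have $\|W_\zeta*u-u\|_Y\le C\zeta^2\|\na^2u\|_Y$ since $W_1$ is even, and
$\|\na(\K(1-\omega_\zeta))\|_\infty\le C\zeta^{d+1-2s}$.
\end{proof}

\begin{lemma}[Properties of $F_\lambda$]\label{lem.F}
For $0<\lambda<\infty$, the function $F_\lambda$ is nondecreasing and real
analytic, $F_\lambda(0)=0$, and
$\|F_\lambda^{(n)}\|_\infty\le\|f_\sigma^{(n)}\|_\infty$ for $n\ge0$. The map
$\lambda\mapsto F_\lambda\in C^1([0,R_*])$ is continuous, and for
$\lambda\ge\lambda_0$,
\begin{equation}\label{2.exp}
  \|F_\lambda-f_\sigma-\lambda^{-1}G_*\|_{C^1([0,R_*])}\le C\lambda^{-3/2},
  \quad\mbox{where }G_*(u)=\tfrac12\|W_1\|_2^2\,uf_\sigma''(u).
\end{equation}
\end{lemma}

\begin{proof}
The argument $\Sigma_u$ of $f_\sigma$ in \eqref{1.F} is a compound Poisson process
in $u$ with generator
$$
  \mathcal A\phi(v)=\lambda\int_{\R^d}\Big(\phi\Big(v+\frac{W_1(z)}\lambda\Big)
  -\phi(v)\Big)dz
  =\int_{\R^d}W_1(z)\int_0^1\phi'\Big(v+\frac{\tau W_1(z)}\lambda\Big)d\tau dz.
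$$
On bounded uniformly continuous functions, $\mathcal A$ has norm at most
$C\lambda$ and is strongly continuous in $\lambda$. Thus
$F_\lambda(u)=e^{u\mathcal A}f_\sigma(0)$ is entire and continuous in $\lambda$
together with its derivatives. The identity
$F_\lambda^{(n)}(u)=\E\mathcal A^nf_\sigma(\Sigma_u)$ gives the monotonicity and
the bounds. In particular, $F'_\lambda(u)=\E f'_\sigma(\Sigma_u+\eta)$, where
$\eta\in[0,C/\lambda]$ is independent of $\Sigma_u$ and has the mean
$\|W_1\|_2^2/(2\lambda)$. For $u\le R_*$, the variable $\Sigma_u$ has mean $u$,
variance $u\|W_1\|_2^2/\lambda$, and centered fourth moment at most
$C\lambda^{-2}$. Taylor's formula yields
$F'_\lambda=f'_\sigma+\lambda^{-1}G_*'+O(\lambda^{-3/2})$, and \eqref{2.exp}
follows by integration.
\end{proof}

\subsection{Existence and stability}

For $\lambda=\infty$, global strong solutions were constructed in
\cite[Theorem 4]{CHJZ22}. We need bounds that are uniform in $\lambda$.

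\begin{proposition}[Uniform estimates]\label{prop.rho}
For $\lambda\in[\lambda_0,\infty]$, equation \eqref{1.rho} has a unique mild
solution in $L^\infty(0,T;Y)$. It is the density of $\widehat X_i^\lambda$, and
$\rho^\lambda\le R_*$. For every $m\ge0$, the norms $\|\na^m\rho^\lambda(t)\|_Y$
and $\|\na^mV^\lambda(t)\|_\infty$ are bounded uniformly in $\lambda$ and
$t\le T$. With $\delta=\|F_\lambda-F_{\lambda'}\|_{C^1([0,R_*])}$, we have
\begin{equation}\label{2.stab}
  \|(\rho^\lambda-\rho^{\lambda'})(t)\|_Y\le Ct^{\gamma/2}\delta,\quad
  |(\widehat X_i^\lambda-\widehat X_i^{\lambda'})(t)|\le Ct\delta.
\end{equation}
\end{proposition}

\begin{proof}
Extend $F_\lambda$ to $\R$ with bounded derivatives. Let $Y^m$ and $Z^m$ be the
spaces of functions whose derivatives up to order $m$ lie in $Y$ and $Z$. By
Lemma \ref{lem.K}, the map $u\mapsto u\na\K*F_\lambda(u)$ is locally Lipschitz
from $Y^m$ to $Z^m$. Hence \eqref{2.heat} and Banach's fixed-point theorem give a
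unique local solution in every $Y^m$. It solves a linear Fokker--Planck equation
with a smooth bounded drift, so it is the density of $\widehat X_i^\lambda$. At a
spatial maximum, the monotonicity of $F_\lambda$ implies that
$\pa_t\rho^\lambda\le-\rho^\lambda(-\Delta)^{1-s}F_\lambda(\rho^\lambda)\le0$.
Thus $\rho^\lambda\le R_*$ and
$\|\rho^\lambda V^\lambda\|_Z\le C\|\rho^\lambda\|_Y$. Duhamel's formula and Lemma
\ref{lem.gron} bound $\|\rho^\lambda\|_Y$. Once $\rho^\lambda$ is bounded in
$Y^{m-1}$, we have
$\|\na^m(\rho^\lambda V^\lambda)\|_Z\le C(1+\|\na^m\rho^\lambda\|_Y)$, and the same
argument gives a bound in $Y^m$. Therefore, the solution is global.

Finally,
$\|V^\lambda-V^{\lambda'}\|_\infty\le C(\|\rho^\lambda-\rho^{\lambda'}\|_Y+\delta)$
by \eqref{2.comp}, so that
$$
  \|(\rho^\lambda-\rho^{\lambda'})(t)\|_Y\le C\int_0^t(t-\tau)^{-1+\gamma/2}
  \big(\|(\rho^\lambda-\rho^{\lambda'})(\tau)\|_Y+\delta\big)d\tau.
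$$
Lemma \ref{lem.gron} bounds the left-hand side by $C\delta$, and inserting this
bound gives the first estimate in \eqref{2.stab}. The second one follows from
\eqref{1.hatX} and Gronwall's lemma.
\end{proof}

\subsection{Dependence on $\lambda$}

\begin{lemma}[The limits are different]\label{lem.differ}
{\em (i)} We have $\rho^\lambda=\rho^\infty$ on $[0,T]$ if and only if
$F_\lambda=f_\sigma$ on $[0,R_*]$. This fails if $\lambda<\infty$ and
$f_\sigma\not\equiv0$ is convex on $[0,\|W_1\|_\infty/\lambda]$.

{\em (ii)} If $f_\sigma$ is not linear on $[0,R_*]$, then
$\E\sup_{t<T}|\widehat X_1^\lambda-\widehat X_1^\infty|\ge1/(C\lambda)$ for large
$\lambda$.
\end{lemma}

\begin{proof}
We start with an observation. If $G$ is smooth, $G(0)=0$, and
$\rho_\sigma^0\na\K*G(\rho_\sigma^0)=0$, then $G=0$ on $[0,R_*]$. Indeed, the
gradient of $u=G(\rho_\sigma^0)\in C_0^\infty(\R^d)$ vanishes where
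$\rho_\sigma^0=0$. Hence
$\|(-\Delta)^{(1-s)/2}u\|_2^2=\int\na u\cdot\na\K*u\,dx=0$ and $u=0$.

(i) Sufficiency follows from \eqref{2.stab}. If $\rho^\lambda=\rho^\infty$, then
\eqref{1.rho} at $t=0$ gives $\diver(\rho_\sigma^0\na\K*G(\rho_\sigma^0))=0$ for
$G=F_\lambda-f_\sigma$. We test with $\K*G(\rho_\sigma^0)$ and apply the
observation. Next, suppose that $F_\lambda=f_\sigma$ near zero. Then
$$
  0=F'_\lambda(0)-f'_\sigma(0)=\lambda\int_{\R^d}\Big(f_\sigma\Big(
  \frac{W_1}{\lambda}\Big)-f'_\sigma(0)\frac{W_1}{\lambda}\Big)dz.
$$
Under the convexity assumption, the integrand is nonnegative, so $f_\sigma$ is
linear near zero. Being analytic and bounded, $F_\lambda$ must then vanish
identically. But $F_\lambda(u)>0$ for $u>0$, since $\Sigma_u$ is unbounded.

(ii) Let $w=-\na\K*G_*(\rho_\sigma^0)$. The observation shows that
$\E|w(\xi_1)|>0$. By \eqref{2.exp}, \eqref{2.stab}, and
$\|\rho^\infty(t)-\rho_\sigma^0\|_Y\le Ct$, we have
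$\|\lambda(V^\lambda-V^\infty)(t)-w\|_\infty\le C(t^{\gamma/2}+\lambda^{-1/2})$.
As $w$ and $V^\lambda$ are Lipschitz continuous, we infer that
$$
  \E\big|\lambda(\widehat X_1^\lambda-\widehat X_1^\infty)(t)-tw(\xi_1)\big|
  \le Ct(t^{\gamma/2}+\lambda^{-1/2}).
$$
It remains to fix a small $t>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Analysis of the semigroup of \eqref{1.X}}\label{sec.semi}

The estimates of this section hold for all particle positions. They involve
neither the initial datum nor the limit equation.

\subsection{Seminorms for observables}

A {\em configuration} is a family $x=(x_i)_{i\in I}$ of points in $\R^d$ with a
label set $I\subset\{1,\ldots,N\}$, which may be empty. For equal label sets, we
write $|x-y|=\max_i|x_i-y_i|$. Maps of $\R^d$ act on configurations point by
point. An {\em observable} is a Borel function $A$ of polynomial growth on the set
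of all configurations, with values in a finite-dimensional normed space. No
constant below depends on this space. Let
$$
  D_jA(x)=A(x)-A(x\setminus j),\quad D_J=\prod_{j\in J}D_j,
$$
where $x\setminus j$ is $x$ with particle $j$ removed. The operators $D_j$
commute, $D_j^2=D_j$, and $D_jA(x)=0$ if $j\notin I$. For $J\subset I$ and $R>0$,
we introduce the weight
$$
  w_R(J,x)=\big(1+R^{-1}\min\{1,\diam\{x_j:j\in J\}\}\big)^\alpha.
$$
It satisfies
\begin{equation}\label{3.w}
  w_R\le w_r\le(R/r)^\alpha w_R\ \mbox{ for }r\le R,\qquad
  w_R(J,x)\le(1+2|x-y|/R)w_R(J,y).
\end{equation}
For $m\ge1$ and $p\ge0$, we define
\begin{align*}
  [A]_{m,R}(x)&=\max_{j\in I}\sum_{j\in J\subset I,\,|J|\le m}
  w_R(J,x)|D_JA(x)|,\qquad\|A\|_{m,R}=\sup_x\,[A]_{m,R}(x),\\
  [A]^{r,p}_{m,R}(x)&=\sup_y\,(1+|x-y|/r)^{-p}[A]_{m,R}(y),
\end{align*}
where $y$ has the same label set as $x$. Removing the particles one by one gives
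$|A(x)-A(\emptyset)|\le N\|A\|_{1,R}$.

A {\em field} is an observable $v=(v_1,\ldots,v_N)$, normed by $|v|=\sum_i|v_i|$,
such that $v_i(x)=0$ whenever $i\notin I$. An example is the gradient
$\na A=(\na_iA)_i$, where $|\na_iA|$ is the sum of the norms of the $d$ partial
derivatives. For a field, we have $D_Jv_i=D_{J\cup\{i\}}v_i$ and in particular
$|v_i|\le[v]_{1,R}$. If $v,v'$ are fields and $v_i\in\R^d$, the product
$v\cdot v'=\sum_iv_i\cdot v'_i$ satisfies
\begin{equation}\label{3.prod}
  [v\cdot v']_{m,R}\le C[v]_{m+1,R}[v']_{m+1,R}.
\end{equation}
Indeed, the rule $D_j(AA')=A\,D_jA'+D_jA\,A'-D_jA\,D_jA'$ gives
\begin{equation}\label{3.leib}
  |D_J(AA')|\le\sum_{J_1\cup J_2=J}|D_{J_1}A|\,|D_{J_2}A'|.
\end{equation}
We apply this to $v_i\cdot v'_i$ and add $i$ to both $J_1$ and $J_2$, after which
$w_R(J)\le w_R(J_1)w_R(J_2)$. If the fixed label $j$ lies in $J_1$, we sum first
over $J_2\ni i$ and then over $(i,J_1)$. The other case is symmetric.

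For a linear operator $Q$, we write
$$
  Q=O_r(\kappa)
$$
if for all $m,p$ there exist $m'$ and $L$ such that
$[QA]_{m,R}\le L\kappa[A]_{m',R}^{r,p}$ for all $R\ge r$ and all observables $A$.
Here and below, $m'$ and $L$ are uniform in all time and length parameters, and
$m'$ does not depend on $N,\beta,\zeta$. The property persists when $r$ is
increased, and the composition of $O_r(\kappa)$ and $O_r(\kappa')$ is
$O_r(\kappa\kappa')$.

Let $S_tA(x)=\E A(x+\sqrt{2\sigma t}\,G)$ be the free semigroup, where $G=(G_i)$
consists of independent standard Gaussian vectors.

\begin{lemma}[Free semigroup]\label{lem.free}
We have $\na^lS_t=O_{\sqrt t}(t^{-l/2})$ for $l=0,1,2$. If $\Psi$ is a
measure-preserving involution of $\R^d$ with $|\Psi(y)-y|\le\ell\le C\sqrt t$,
then the operator $A\mapsto S_t(A\circ\Psi-A)$ is $O_{\sqrt t}(\ell/\sqrt t)$.
\end{lemma}

\begin{proof}
The operator $S_t$ commutes with $D_J$, and $\E(1+\max_i|G_i|)^p\le L$. In view of
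\eqref{3.w}, this proves the case $l=0$. Since $G_i$ is centered and independent
of the other particles,
$$
  \na_iD_JS_tA(x)=(2\sigma t)^{-1/2}
  \E\big(G_i\,D_{J\cup\{i\}}A(x+\sqrt{2\sigma t}\,G)\big).
$$
In the sum over $i$ and $J$, each set $J\cup\{i\}$ occurs at most $2(m+1)$ times.
This gives the case $l=1$, and $\na^2S_t=\na S_{t/2}\na S_{t/2}$ gives $l=2$.

Let $\pi_i=p_t(\cdot-x_i)$. Then $\pi_i\circ\Psi=\pi_ie^{\phi_i}$ with
$|\phi_i(y)|\le C\ell t^{-1/2}(1+|y-x_i|/\sqrt t)$. For $0\le\tau\le1$, let
$\E^\tau$ refer to independent particles with densities proportional to
$\pi_ie^{\tau\phi_i}$. These densities are bounded by $Cp_{2t}(\cdot-x_i)$. We
have $\E^0A=S_tA(x)$, $\E^1A=S_t(A\circ\Psi)(x)$, and
$$
  \frac{d}{d\tau}\E^\tau D_JA
  =\sum_i\E^\tau\big((\phi_i-\E^\tau\phi_i)D_{J\cup\{i\}}A\big).
$$
We conclude as in the case $l=1$.
\end{proof}

\subsection{Estimate of the drift}

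We call a field with $v_i\in\R^d$ {\em odd} if $v(z-x)=-v(x)$ for all $z\in\R^d$.
Odd fields are translation invariant. For any configuration and $i\in I$, let
$$
  g_i(y)=f_\sigma\Big(\sum_{j\in I\setminus\{i\}}a_j(y)\Big),\quad
  a_j(y)=\frac1NW_\beta(y-x_j),\quad b_i^\circ(x)=-(\na\K_\zeta*g_i)(x_i).
$$
We switch off the drift of particles with too many neighbors. Choose an even
function $\psi\in C_0^\infty(\R^d;[0,1])$ with $\psi(y)=1$ for $|y|\le2R_0$, and
$\chi\in C^\infty([0,\infty);[0,1])$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. Set
\begin{equation}\label{3.b}
  \psi_{ij}=\psi\Big(\frac{x_j-x_i}{\beta}\Big),\quad
  n_i=\sum_{j\in I\setminus\{i\}}\psi_{ij},\quad
  \chi_i=\chi\Big(\frac{n_i}{M\log^5N}\Big),\quad b_i=\chi_ib_i^\circ.
\end{equation}
The truncation will be removed in Section \ref{sec.proof}. Both $b^\circ$ and $b$
are odd fields, since $W_1$, $\K_\zeta$, and $\psi$ are even. They are smooth with
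bounded derivatives, so \eqref{1.X} has a unique strong solution also for
$\zeta=0$. By Lemma \ref{lem.K},
\begin{equation}\label{3.crude}
  |b_i|\le|b_i^\circ|\le C\min\{\beta^{-d-1},\zeta^{-d-1}\}\le CN^2.
\end{equation}

\begin{lemma}[Bound for the drift]\label{lem.b}
For every $m$, it holds that $\|b\|_{m,\beta}\le L\beta^{-\alpha}$.
\end{lemma}

\begin{proof}
Fix $x$. We call $i$ active if $n_i\le2M\log^5N+m$. For all other $i$, we have
$D_Jb_i(x)=0$ if $|J|\le m$. In Steps 1 and 2, $i$ is active, $j\neq i$, and the
sums run over sets $J\not\ni i$ with $|J|\le m$.

{\em Step 1: Estimate of the factors.} Let $\Phi$ be smooth with compactly
supported derivative, $0\le a_j\le C$, and $\Sigma=\sum_ja_j$. For
$J\neq\emptyset$, the difference $D_J\Phi(\Sigma)$ is the integral of
$\Phi^{(|J|)}(\Sigma-\sum_{j\in J}u_j)$ over $0\le u_j\le a_j$. It is therefore
bounded by $C\mathrm{1}_{\{\Sigma\le C\}}\prod_{j\in J}a_j$. Since
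$M\ge\lambda_0$, this applies to $g_i$ and $\chi_i$:
\begin{align*}
  \sum_J|D_Jg_i(y)|&\le C\min\Big\{1,\sum_ja_j(y)\Big\},&
  \sum_{J\ni j}|D_Jg_i(y)|&\le Ca_j(y),\\
  \sum_J|D_J\chi_i|&\le C,&\sum_{J\ni j}|D_J\chi_i|&\le C\psi_{ij}/M.
\end{align*}
If $|y-x_i|\le\beta$, then $a_j(y)+\beta|\na a_j(y)|\le C\psi_{ij}/M$. Using
$\na g_i=f'_\sigma(\sum_ja_j)\sum_j\na a_j$, \eqref{3.leib}, and $n_i\le LM$, we
find for such $y$ that
$$
  \sum_J|D_J\na g_i(y)|\le\frac L\beta,\qquad
  \sum_{J\ni j}|D_J\na g_i(y)|\le\frac{L\psi_{ij}}{M\beta}.
$$

{\em Step 2: Integration.} We represent $b_i$ by \eqref{2.pv} with $r=\beta$. The
integrand at $z$, multiplied by $\chi_i$, only involves particles within distance
$|z|+C\beta$ of $x_i$. For $|z|\le\beta$, we apply the mean-value theorem and the
bounds for $\na g_i$. This leads to the weight
$$
  k(z)=|\na\K_\zeta(z)|(\beta+\min\{1,|z|\})^\alpha\min\{1,|z|/\beta\}.
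$$
By Lemma \ref{lem.K} and $\alpha<1$, we have $\int_{|z|\le1}k\,dz\le L$ and
$k(z)\le C(1+|z|^{-d})$ for $|z|\ge\beta$. Since $\sum_j\int a_jdy\le1$, Step 1
yields
\begin{align}
  \beta^\alpha\sum_Jw_\beta(J\cup\{i\})|D_Jb_i|
  &\le L\int_{|z|\le1}k\,dz+C\le L,\label{3.b1}\\
  \beta^\alpha\sum_{J\ni j}w_\beta(J\cup\{i\})|D_Jb_i|
  &\le\frac{L\psi_{ij}}{M}+C\int_{|z|>\beta}k(z)a_j(x_i-z)dz\label{3.b2}\\
  &\le\frac LN\big(1+(\beta+|x_i-x_j|)^{-d}\big).\nonumber
\end{align}

{\em Step 3: Summation.} A ball of radius $\beta$ contains at most $LM$ active
particles. Hence a ball of radius $\ell\ge\beta$ contains at most $LN\ell^d$ of
them. A decomposition into dyadic shells around $x_j$ shows that the sum of
\eqref{3.b2} over all active $i\neq j$ is at most $L$. The term $i=j$ is bounded
by \eqref{3.b1}. Since $D_Jb_i=D_{J\cup\{i\}}b_i$, this proves the lemma.
\end{proof}

\subsection{Decay of odd fields}

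The next lemma is the source of all cancellations.

\begin{lemma}[Decay of odd fields]\label{lem.odd}
Let $v$ be odd, $0<r^2\le\tau_1,\tau_2\le1$, and
$\varrho=\min\{\tau_1,\tau_2\}^{1/2}$.

{\em (i)} It holds that
$\|S_{\tau_1}v\|_{m,\sqrt{\tau_1}}\le L(r/\sqrt{\tau_1})^\alpha\|v\|_{m',r}$.

{\em (ii)} If $\|v\|_{m,r}\le L\kappa$ for every $m$, then
$A\mapsto S_{\tau_1}(v\cdot\na S_{\tau_2}A)$ is
$O_{\sqrt{\tau_1+\tau_2}}\big(\kappa\tau_2^{-1/2}(r/\varrho)^\alpha\big)$.
\end{lemma}

\begin{proof}
For part (i), we set $\tau_2=\tau_1$.

{\em Step 1: Localization.} Take a grid of cubes $\CC$ of side length $\ell\le1$,
and let $x|_\CC$ consist of the particles of $x$ in $\CC$. Let
$\Lambda_\ell v(x)$ be the average of $\sum_\CC v(x|_\CC)$ over all translates of
the grid. This is an odd field whose $i$th component only depends on the particles
in $x_i+[-\ell,\ell]^d$. We claim that
\begin{equation}\label{3.loc}
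  \|\Lambda_\ell v\|_{m,R}\le\|v\|_{m,R},\qquad
  \|v-\Lambda_\ell v\|_{m,\ell}\le L(r/\ell)^\alpha\|v\|_{m+1,r}.
\end{equation}

Fix $x$, $j$, and the grid. Let $\CC$ be the cube containing $x_j$, let $I_\CC$ be
the set of labels in $\CC$, and let $\delta=\operatorname{dist}(x_j,\pa\CC)$. For
$J\ni j$, the operator $D_J$ applied to the sum over all cubes gives
$D_Jv(x|_\CC)$ if $J\subset I_\CC$ and zero otherwise. This shows the first
inequality. Every set $J\ni j$ that is not contained in $I_\CC$ has a diameter of
at least $\delta$, so that
\begin{equation}\label{3.cut}
  w_\ell(J)\le(2r/\delta)^\alpha w_r(J).
\end{equation}
These sets contribute at most $(2r/\delta)^\alpha\|v\|_{m,r}$ to the second
seminorm. For $J\subset I_\CC$, let $x^\tau$ be obtained from $x$ by keeping each
particle outside $\CC$ independently with probability $\tau$. Differentiating in
$\tau$ gives
$$
  D_Jv(x)-D_Jv(x|_\CC)=\int_0^1\E\sum_{l\notin I_\CC}D_{J\cup\{l\}}v(x^\tau)
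  \frac{d\tau}{\tau}.
$$
The sum vanishes unless some particle outside $\CC$ is kept, which has probability
at most $\min\{1,N\tau\}$. By \eqref{3.cut} for $J\cup\{l\}$, these sets
contribute at most $(1+\log N)(2r/\delta)^\alpha\|v\|_{m+1,r}$. Since $\alpha<1$,
the average of $\delta^{-\alpha}$ over the translates is at most
$C\ell^{-\alpha}$. This proves \eqref{3.loc}.

Let $\ell$ run through $r,2r,4r,\ldots,\ell_*$, where
$\varrho/2<\ell_*\le\varrho$. We decompose
$$
  v=\sum_\ell v^\ell+(v-\Lambda_{\ell_*}v),\quad v^r=\Lambda_rv,\quad
  v^\ell=(\Lambda_\ell-\Lambda_{\ell/2})v\ \mbox{ for }\ell>r.
$$
By \eqref{3.loc}, \eqref{3.prod}, and Lemma \ref{lem.free}, the term
$v-\Lambda_{\ell_*}v$ satisfies both claimed bounds. Moreover,
$\|v^\ell\|_{m,\varrho}\le L(r/\ell)^\alpha\|v\|_{m+1,r}$.

{\em Step 2: Reflection.} Fix $\ell$ and take a grid of side length $4\ell$. Let
$\Psi$ reflect each open cube through its center and fix the faces. Let $\Omega$
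be the union of the concentric open cubes of side length $2\ell$, and set
$u_i=\mathrm{1}_\Omega(x_i)v_i^\ell$. Then $[u]_{m,R}\le[v^\ell]_{m,R}$, and the
average of $u$ over the translates of the grid equals $2^{-d}v^\ell$. If
$x_i\in\Omega$, then $v_i^\ell$ only depends on the particles in the cube of
$x_i$, where $\Psi$ is a point reflection. Hence $u\circ\Psi=-u$. With
$v'=\na S_{\tau_2}A$, it follows that
$$
  2u=u-u\circ\Psi,\qquad
  2u\cdot v'=\big(u\cdot v'-(u\cdot v')\circ\Psi\big)+u\cdot(v'-v'\circ\Psi).
$$
We apply $S_{\tau_1}$. By Lemma \ref{lem.free}, the terms $u-u\circ\Psi$ and
$u\cdot v'-(u\cdot v')\circ\Psi$ gain the factor $\ell/\sqrt{\tau_1}$ over the
direct estimate. By the mean-value theorem,
$[v'-v'\circ\Psi]_{m,R}\le C\ell[\na^2S_{\tau_2}A]^{\ell,p}_{m,R}$ for
$R\ge\ell$, so the last term gains the factor $\ell/\sqrt{\tau_2}$. The lemma
follows from
$\sum_\ell(r/\ell)^\alpha\ell/\varrho\le C(r/\varrho)^\alpha$.
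\end{proof}

We call a linear operator $Q$ on scalar observables {\em admissible} if it acts
separately on each label set, annihilates constants, and commutes with all
reflections $x\mapsto z-x$. It acts componentwise on vector-valued observables.
The next lemma improves the trivial factor $n$ in a sum of $n$ terms to
$n^\gamma$.

\begin{lemma}[Summation in time]\label{lem.sum}
Let $Q=O_{\sqrt\tau}(\kappa)$ be admissible and $n\tau\le1$. Then
\begin{equation}\label{3.first}
  [QA]_{m,R}\le L\kappa\sqrt\tau\,[\na A]^{\sqrt\tau,p}_{m',R}
  \quad\mbox{for }R\ge\sqrt\tau,
\end{equation}
and, uniformly in $n\ge1$,
$$
  \sum_{l=0}^{n-1}S_{l\tau}QS_{(n-1-l)\tau}=O_{\sqrt{n\tau}}(\kappa n^\gamma).
$$
\end{lemma}

\begin{proof}
Fix a configuration $z$ with label set $I$. For $x$ with label set $I'\subset I$,
let $z'$ be the restriction of $z$ to $I'$, and define
$$
  A_0(x)=A(z'),\quad e(x)=(x_i-z_i)_{i\in I'},\quad A_1(x)=e(x)\cdot\na A(z').
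$$
Other label sets do not enter the seminorms at $z$. On the label set $I$, the
function $D_J(A_0+A_1)$ is the first-order Taylor polynomial of $D_JA$ at $z$.
By \eqref{3.w}, we therefore have, with $r=\sqrt\tau\le R$,
$$
  [A-A_0]^{r,p+3}_{m,R}(z)\le Cr[\na A]^{r,p}_{m,R}(z),\quad
  [A-A_0-A_1]^{r,p+3}_{m,R}(z)\le Cr^2[\na^2A]^{r,p}_{m,R}(z).
$$
Since $QA_0=0$, the first bound gives \eqref{3.first}.

Let $q$ be the field obtained by applying $Q$ to the coordinate field
$x\mapsto(x_i)_i$. It is odd because $Q$ is admissible. As $q=Qe$ and
$[e]_{m,r}(x)=|x-z|$, we have $\|q\|_{m,r}\le L\kappa r$. Furthermore,
$QA_1(z')=q(z')\cdot\na A(z')$ for every restriction $z'$ of $z$. The second bound
now gives
$$
  [QA-q\cdot\na A]_{m,R}\le L\kappa\tau[\na^2A]^{r,p}_{m',R}.
$$
Let $l,l'\ge1$ with $l+l'=n-1$. We apply this estimate to $S_{l'\tau}A$ and use
Lemmas \ref{lem.free} and \ref{lem.odd}~(ii):
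$$
  S_{l\tau}QS_{l'\tau}=O_{\sqrt{n\tau}}\Big(\frac{\kappa}{l'}
  +\frac{\kappa}{(l')^{1/2}\min\{l,l'\}^{\alpha/2}}\Big).
$$
The sum of these bounds is at most $C\kappa n^{(1-\alpha)/2}=C\kappa n^\gamma$. The
terms with $l=0$ or $l'=0$ are $O_{\sqrt{n\tau}}(\kappa)$.
\end{proof}

\subsection{Estimate of the Dyson series}

Define
$$
  U_t^0=S_t,\qquad U_t^nA=\int_0^tS_{t-\tau}(b\cdot\na U_\tau^{n-1}A)d\tau
  \quad\mbox{for }n\ge1.
$$
These are the Taylor coefficients in $\eps$ of the semigroup generated by
$\sigma\Delta+\eps b\cdot\na$. Hence
\begin{equation}\label{3.chen}
  U^n_{t+\tau}=\sum_{k=0}^nU_t^kU_\tau^{n-k}.
\end{equation}
All $U_t^n$ commute with reflections and translations and preserve odd fields. For
$n\ge1$, they are admissible, and so are their products.

\begin{proposition}[Multiscale estimates]\label{prop.dyson}
For every $n\ge0$ and $0<t,r\le1$,
\begin{align}
  U_t^n&=O_{\sqrt t}(t^{n\gamma}),\label{3.U}\\
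  \na U_t^n&=O_{\sqrt t}(t^{n\gamma-1/2}),\label{3.DU}\\
  t^{\alpha/2}\|U_t^nv\|_{m,\sqrt t}&\le Lt^{n\gamma}r^\alpha\|v\|_{m',r}
  \quad\mbox{for odd fields }v.\label{3.Uv}
\end{align}
\end{proposition}

\begin{proof}
For $n=0$, the claims follow from Lemmas \ref{lem.free} and \ref{lem.odd}~(i); if
$\sqrt t\le r$, we use \eqref{3.w} instead of the latter. Let $n\ge1$, assume the
claims for all smaller orders, and set $\tau_l=2^{-l}t$.

{\em Step 1: Proof of \eqref{3.U}.} First, let $t\le\beta^2$. Lemma \ref{lem.b}
and \eqref{3.w} give $\|b\|_{m,R}\le Lt^{-\alpha/2}$ for $R\ge\sqrt t$. Thus
$b\cdot\na S_\tau=O_{\sqrt t}(t^{-\alpha/2}\tau^{-1/2})$ for $\tau\le t$. The
$n$-fold time integral defining $U^n_t$ is then
$O_{\sqrt t}(t^{n(1-\alpha)/2})$, which is \eqref{3.U}.

For general $t$, choose $l_*$ with $\tau_{l_*}\le\beta^2$. By \eqref{3.chen},
$$
  U^n_{\tau_l}=S_{\tau_{l+1}}U^n_{\tau_{l+1}}+U^n_{\tau_{l+1}}S_{\tau_{l+1}}+Q_l,
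  \quad Q_l:=\sum_{k=1}^{n-1}U^k_{\tau_{l+1}}U^{n-k}_{\tau_{l+1}}
  \quad\mbox{for }l<l_*.
$$
Setting $Q_{l_*}:=U^n_{\tau_{l_*}}$ and iterating, we obtain
$$
  U_t^n=\sum_{l=0}^{l_*}\sum_{j=0}^{2^l-1}S_{j\tau_l}Q_lS_{t-(j+1)\tau_l}.
$$
Each $Q_l$ is admissible and $O_{\sqrt{\tau_l}}(\tau_l^{n\gamma})$. By Lemma
\ref{lem.sum}, the inner sum is $O_{\sqrt t}(t^{n\gamma}2^{-l(n-1)\gamma})$. For
$n\ge2$, these bounds are summable in $l$. For $n=1$, only the term $l=l_*$ is
present.

{\em Step 2: Proof of \eqref{3.DU}.} We telescope $S_{\tau_l}U^n_{t-\tau_l}$ in $l$
and use \eqref{3.chen}:
$$
  \na U_t^n=\na S_{t/2}U^n_{t/2}
  +\sum_{l\ge2}\sum_{k=1}^n\na S_{\tau_l}U^k_{\tau_l}U^{n-k}_{t-2\tau_l}.
$$
The first term has the required bound by Step 1. In the sum, we apply Lemma
\ref{lem.free}, then \eqref{3.first} with $Q=U^k_{\tau_l}$, and then \eqref{3.DU}
for the order $n-k$. The term with indices $(l,k)$ is thus
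$O_{\sqrt t}(\tau_l^{k\gamma}t^{(n-k)\gamma-1/2})$, and the series is geometric.

{\em Step 3: Proof of \eqref{3.Uv}.} Telescoping $S_{t-\tau_l}U^n_{\tau_l}v$, which
tends to zero as $l\to\infty$, gives
$$
  U_t^nv=\sum_{l\ge1}S_{t-2\tau_l}v^{(l)},\quad
  v^{(l)}=\sum_{k=1}^nU^k_{\tau_l}U^{n-k}_{\tau_l}v.
$$
The field $v^{(l)}$ is odd. We use the case $n=0$ (or \eqref{3.w} if $l=1$), then
\eqref{3.U} and the induction hypothesis:
$$
  t^{\alpha/2}\|S_{t-2\tau_l}v^{(l)}\|_{m,\sqrt t}
  \le L\tau_l^{\alpha/2}\|v^{(l)}\|_{m',\sqrt{\tau_l}}
  \le L\tau_l^{n\gamma}r^\alpha\|v\|_{m'',r}.
$$
Summation over $l$ finishes the proof.
\end{proof}

The induction runs over the order $n$ and not over the scales. This is why the
index $m'$ and the power of $\log N$ do not grow with $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Mean-field analysis}\label{sec.mean}

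Set $\eps=\beta^2+\zeta^{1+a}+N^{-c}$. If $\eps$ is bounded from below, then
\eqref{1.errM} follows from \eqref{3.crude}. We may therefore assume that $\eps$
is small and in particular that $N$ is large. We use three time scales
$t_2\ll t_1\ll t_0$, namely
$$
  t_2=N^{-1/(8d^2)},\quad t_1=t_2^{\gamma/(3d)},\quad t_0=t_1^{1/(3d)},
  \quad\mbox{so that }N^{-c}=t_0^{\gamma/5}.
$$
Let $X$ solve the truncated system $dX_i=b_i(X)dt+\sqrt{2\sigma}dB_i$,
$X_i(0)=\xi_i$. Let $\TT_t$ be its Markov semigroup, defined on every label set,
and let $\mu_t=N^{-1}\sum_i\delta_{X_i(t)}$. We abbreviate $\rho=\rho^M$ and
$V=V^M$.

An event holds {\em with overwhelming probability} (w.o.p.) if its complement has
probability at most $C(q)N^{-q}$ for every $q$. By \eqref{3.crude}, w.o.p.\ all
paths $X_i$ and $B_i$ are bounded by $N^3$ in $C^{1/3}([0,T])$. On this event, the
quantities below are H\"older continuous in their time and space arguments with
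constants polynomial in $N$, and the smoothed densities are negligible for
$|y|\ge N^4$. By a union bound over a grid of polynomial size, it is thus enough
to prove each w.o.p.\ estimate for fixed arguments.

\subsection{Estimate of the integrated drift}

Let $\UU_t=\sum_{n=0}^{n_*}U_t^n$, where $n_*$ will be a large integer independent
of $N$. Then
$\pa_t\UU_tA=(\sigma\Delta+b\cdot\na)\UU_tA-b\cdot\na U_t^{n_*}A$. For smooth $A$
with bounded derivatives and $0<t'\le\min\{t,1\}$, It\^o's formula gives
\begin{equation}\label{4.ito}
  A(X(t))=\UU_{t'}A(X(t-t'))
  +\sqrt{2\sigma}\int_{t-t'}^t\na\UU_{t-\tau}A(X(\tau))\cdot dB(\tau)+\mathcal R,
\end{equation}
where $\mathcal R=\int_{t-t'}^t(b\cdot\na U^{n_*}_{t-\tau}A)(X(\tau))d\tau$. By
\eqref{3.crude} and \eqref{3.DU},
\begin{equation}\label{4.rem}
  |\mathcal R|\le LN^3(t')^{n_*\gamma}\|A\|_{m',1}.
\end{equation}
The same holds for the process started from any configuration.

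\begin{lemma}[Replacement of the drift]\label{lem.repl}
Let $E_i(t)=\int_{t_0}^t(b_i-S_{t_2}b_i)(X(\tau))d\tau$. W.o.p., we have for all
$i$ and $0\le t\le t+t'\le T$ with $t'\le t_0$,
\begin{equation}\label{4.repl}
  \bigg|\int_t^{t+t'}b_i(X(\tau))d\tau\bigg|\le Lt_0^\gamma(t'+N^{-1})^{1/2},
  \qquad\sup_{[t_0,T]}|E_i|\le t_1^{2d+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be an odd field with bounded derivatives, $t\le t_0$, and
$N^{-1}\le r\le1$. Taking expectations in \eqref{4.ito} shows that
$\sup|(\TT_t-\UU_t)v|$ is bounded by the right-hand side of \eqref{4.rem} with
$t'=t$ and $A=v$. Moreover, $t^{\alpha/2}\|A\|_{m,\sqrt t}\le CN^m\sup|A|$ and
$\|v\|_{m',1}\le Nr^\alpha\|v\|_{m',r}$. We choose $n_*$ such that
$N^{m+4}t_0^{(n_*-1)\gamma}\le1$. Then \eqref{3.Uv} yields
$$
  t^{\alpha/2}\|(\TT_t-S_t)v\|_{m,\sqrt t}\le Lt^\gamma r^\alpha\|v\|_{m',r},
  \qquad|\TT_tv_i|\le Lt^{-\alpha/2}r^\alpha\|v\|_{m',r}.
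$$
We apply both estimates to $v=b$ with $r=\beta$, using Lemma \ref{lem.b}, and then
the second one to the odd field $v=(\TT_{t_2}-S_{t_2})b$ with $r=\sqrt{t_2}$:
$$
  |\TT_tb_i|\le Lt^{-\alpha/2},\qquad
  |\TT_t(\TT_{t_2}-S_{t_2})b_i|\le Lt_2^\gamma t^{-\alpha/2}.
$$
Recall that $1-\alpha/2=1/2+\gamma$. Since $\TT_t$ is a contraction in the
supremum norm and
$$
  \int_0^t\TT_\tau(b_i-\TT_{t_2}b_i)d\tau
  =(1-\TT_{\max\{t,t_2\}})\int_0^{\min\{t,t_2\}}\TT_\tau b_i\,d\tau,
$$
we obtain for $t\le t_0$ and all configurations
$$
  \bigg|\int_0^t\TT_\tau b_i\,d\tau\bigg|\le Lt_0^\gamma t^{1/2},\qquad
  \bigg|\int_0^t\TT_\tau(b_i-S_{t_2}b_i)d\tau\bigg|\le Lt_2^\gamma t^{1/2}.
$$
The Markov property and Lemma \ref{lem.sew} give the first claim. Applying that
lemma on at most $T/t_0$ consecutive intervals gives
$|E_i|\le Lt_2^\gamma t_0^{-1/2}=Lt_1^{3d}t_0^{-1/2}\le t_1^{2d+1}$.
\end{proof}

\subsection{Estimates for the empirical measure}

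We first bound the density down to the distance between neighboring particles.
Let $\tau_*=N^{-2/d}$.

\begin{lemma}[Density bounds]\label{lem.dens}
W.o.p., we have $\|P_{t_1}\mu_{t_0}-\rho(t_0)\|_Z\le N^{-c}$ and
\begin{equation}\label{4.dens}
  \|P_{\tau_*}\mu_t\|_\infty\le C\log^4N
  +C\mathrm{1}_{\{t\ge2t_0\}}\|P_{t_1}\mu_{t-t_0}\|_\infty
  \quad\mbox{for }0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\in\{t_0^{\gamma/2},1/\log N\}$, $\tau_*\le\tau\le1$, and
$t'\le\min\{\tau,t_0\}$. By \eqref{4.repl}, $X_i(t+t')$ differs from
$X_i(t)+\sqrt{2\sigma}(B_i(t+t')-B_i(t))$ by at most $Lt_0^\gamma\sqrt\tau$. For
shifts $z$ of this size,
$$
  |p_\tau(y+z)-p_\tau(y)|\le\delta p_\tau(y)+N^{-1}\tau^{-d/2},
$$
as one sees by distinguishing whether $|y|\le\sqrt\tau\log N$ or not. The freely
moved particles are independent given $X(t)$. Thus Lemma \ref{lem.bern} shows that
w.o.p.
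$$
  |P_\tau\mu_{t+t'}-P_{\tau+t'}\mu_t|\le3\delta P_{\tau+t'}\mu_t
  +\frac{C\log^2N}{\delta N\tau^{d/2}}.
$$
For $\tau\le t_0$ and arbitrary $t'\le t_0$, we go backwards in time with steps of
length $\tau,2\tau,4\tau,\ldots$, the last one possibly shorter. There are at most
$C\log N$ steps, and $\delta\log N\le1$, so
\begin{equation}\label{4.iter}
  |P_\tau\mu_{t+t'}-P_{\tau+t'}\mu_t|\le C\delta\log N\,P_{\tau+t'}\mu_t
  +\frac{C\log^3N}{\delta N\tau^{d/2}}.
\end{equation}
At the initial time, Lemma \ref{lem.bern} gives
$|P_\tau(\mu_0-\rho_\sigma^0)|\le C\delta+C\log^2N/(\delta N\tau^{d/2})$ for
$\tau_*\le\tau\le1$.

Take $\delta=1/\log N$ and $\tau=\tau_*$. Two applications of \eqref{4.iter} prove
\eqref{4.dens} for $t\le2t_0$, and one application with $t'=t_0\ge t_1$ proves it
for $t\ge2t_0$. Next, take $\delta=t_0^{\gamma/2}$, $\tau=t_1$, $t=0$, and
$t'=t_0$. Since $\|P_{t_1+t_0}\rho_\sigma^0-\rho(t_0)\|_\infty\le Ct_0$, we obtain
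$\|P_{t_1}\mu_{t_0}-\rho(t_0)\|_\infty\le Lt_0^{\gamma/2}$. Both functions are
probability densities, so the $L^2$ norm of the difference is at most
$Lt_0^{\gamma/4}$.
\end{proof}

\begin{lemma}[A priori smoothness]\label{lem.smooth}
W.o.p., $\|(P_{t_2}-P_{t_1})\mu_t\|_Y\le t_0$ for $t_0\le t\le T$.
\end{lemma}

\begin{proof}
For $\eta\in\R^d$, let $A(x)=N^{-1}\sum_{j\in I}e^{-\mathrm{i}\eta\cdot x_j}$. Then
$A(X(t))=\widehat\mu_t(\eta)$ and $\|A\|_{m,1}=1/N$ for all $m$. We use
\eqref{4.ito} with $t'=t_0$ and with $n_*$ so large that $|\mathcal R|\le L/N$. By
an explicit computation for $n=0$ and by \eqref{3.DU} for $n\ge1$,
$$
  |\na_j\UU_\tau A|\le\frac LN\big(|\eta|e^{-\sigma\tau|\eta|^2}
  +\tau^{\gamma-1/2}\big).
$$
Hence the quadratic variation of the stochastic integral is at most $L/N$,
uniformly in $\eta$.

The operators $U_t^n$ preserve the class of observables $A'$ that satisfy
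$A'(x+z)=e^{-\mathrm{i}\eta\cdot z}A'(x)$ for $z\in\R^d$. In this class,
$\sum_j\na_jA'=-\mathrm{i}\eta A'$ and therefore
$|\eta|\,\|A'\|_{m,1}\le\|\na A'\|_{m,1}$. We deduce from \eqref{3.U} and
\eqref{3.DU} that
$$
  \|U_t^nA'\|_{m,1}\le L(1+\sqrt t|\eta|)^{-1}\|A'\|_{m',1}.
$$
By \eqref{3.chen}, $\UU_{t_0}$ is a finite sum of products of $4d$ operators
$U^n_{t_0/(4d)}$. Since $\UU_{t_0}A(\emptyset)=0$, it follows that
$|\UU_{t_0}A|\le N\|\UU_{t_0}A\|_{1,1}\le L(1+\sqrt{t_0}|\eta|)^{-4d}$. Altogether,
for every $q\ge2$,
$$
  (\E|\widehat\mu_t(\eta)|^q)^{1/q}
  \le L\big(N^{-1/2}+(1+\sqrt{t_0}|\eta|)^{-4d}\big).
$$
The symbol of $P_{t_2}-P_{t_1}$ is bounded by both $e^{-\sigma t_2|\eta|^2}$ and
$\sigma t_1|\eta|^2$. Plancherel's theorem and Minkowski's inequality give
$$
  \big(\E\|(P_{t_2}-P_{t_1})\mu_t\|_{H^d}^q\big)^{1/q}
  \le L(N^{-1/2}t_2^{-d}+t_1t_0^{-2d})\le Lt_0^2.
$$
Since $q$ is arbitrary, Markov's inequality concludes the proof.
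\end{proof}

\subsection{Identification of the averaged drift}

\begin{lemma}[Poisson approximation]\label{lem.pois}
Let $x\in(\R^d)^N$ and $u=N^{-1}\sum_jp_{t_2}(\cdot-x_j)$. If
$\|u\|_\infty\le C\log^4N$, then
$$
  \big|S_{t_2}b_i(x)+P_{t_2}\big(\na\K_\zeta*F_M(W_\beta*u)\big)(x_i)\big|
  \le Ct_2.
$$
\end{lemma}

\begin{proof}
Let $y=x+\sqrt{2\sigma t_2}\,G$. Given $y_i$, the number $n_i(y)$ is a sum of
independent variables in $[0,1]$ with total mean at most $CM\log^4N$. By Lemma
\ref{lem.bern}, $\chi_i(y)=1$ w.o.p. In view of \eqref{3.crude}, we may replace
$b_i$ by $b_i^\circ$ at the cost $C/N$. By independence,
$$
  S_{t_2}b_i^\circ(x)=-P_{t_2}(\na\K_\zeta*\phi)(x_i),\quad
  \phi(z)=\E f_\sigma\Big(\sum_{j\neq i}a_j\Big),\quad a_j=\frac1NW_\beta(z-y_j).
$$

Fix $z$. We have $\E a_j\le CN^{-1}t_2^{-d/2}$, and adding the term $j=i$ changes
$\phi(z)$ by at most a multiple of this quantity. Next, we replace the $a_j$ one
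after the other by the sum of a Poisson number, with mean one, of independent
copies $a_j^l$. For any $v\ge0$,
$$
  \bigg|f_\sigma\Big(v+\sum_la_j^l\Big)-f_\sigma(v)
  -\sum_l\big(f_\sigma(v+a_j^l)-f_\sigma(v)\big)\bigg|
  \le\|f''_\sigma\|_\infty\sum_{l<l'}a_j^la_j^{l'}.
$$
Taking expectations shows that each replacement costs at most $C(\E a_j)^2$. The
total cost is at most $CN^{-1}t_2^{-d}$.

The argument of $f_\sigma$ has become $N^{-1}\sum_{z'\in\Pi}W_\beta(z-z')$, where
$\Pi$ is a Poisson process with intensity $Nu$. If the intensity is replaced by
the constant $N\bar u$ with $\bar u=W_\beta*u(z)$, the expectation equals
$F_M(\bar u)$, by scaling. We couple the two processes through a common part of
intensity $N\min\{u,\bar u\}$. The difference of the two sums then has mean zero
and variance
$$
  \frac1N\int_{\R^d}W_\beta(z-z')^2|u(z')-\bar u|dz'
  \le\frac{C\beta}{M}\|\na u\|_\infty\le CN^{-1/d}t_2^{-d}=Ct_2^{7d},
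$$
where we used $\beta/M=N^{-1/d}M^{1/d-1}$ and (H4). Consequently,
$\|\phi-F_M(W_\beta*u)\|_\infty\le Ct_2^7$. Both functions are bounded in
$L^1(\R^d)$, so their distance in $Z$ is at most $Ct_2^3$. The claim follows from
Lemma \ref{lem.K} and \eqref{2.heat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.error}}\label{sec.proof}

For $t\ge t_0$, let $\bar X_i=X_i-E_i$. Then $\bar X_i(t_0)=X_i(t_0)$ and
$d\bar X_i=S_{t_2}b_i(X)dt+\sqrt{2\sigma}dB_i$. We define
\begin{align*}
  u(t)&=\frac1N\sum_ip_{t_1}(\cdot-\bar X_i(t)),\qquad e=u-\rho,\\
  \mathcal M(t)&=-\frac{\sqrt{2\sigma}}{N}\sum_i\int_{t_0}^t
  \na p_{t_1}(\cdot-\bar X_i)\cdot dB_i.
\end{align*}
The martingale $\mathcal M$ takes values in $H^{d+2}(\R^d)$, and its quadratic
variation is at most $CN^{-1}t_1^{-3d}\le CN^{-1/2}$. By the
Burkholder--Davis--Gundy inequality, $\sup_t\|\mathcal M(t)\|_{H^{d+2}}\le t_0$
w.o.p. An integration by parts then gives
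\begin{equation}\label{4.mart}
  \bigg\|\int_{t_0}^tP_{t-\tau}d\mathcal M(\tau)\bigg\|_Y
  =\bigg\|\mathcal M(t)+\sigma\int_{t_0}^t\Delta P_{t-\tau}\mathcal M(\tau)d\tau
  \bigg\|_Y\le Ct_0.
\end{equation}
We argue pathwise on the event where \eqref{4.mart} and the conclusions of Lemmas
\ref{lem.repl}--\ref{lem.smooth} hold. There, $\|e(t_0)\|_Z\le\eps$ and
\begin{equation}\label{4.u}
  \|u-P_{t_1}\mu\|_Y\le C\|p_{t_1}\|_{H^{d+1}}\max_i|E_i|\le Ct_1.
\end{equation}
Let $T_*\in(t_0,T]$ be the largest time such that $\|u\|_\infty\le R_*+1$ on
$[t_0,T_*]$.

{\em Step 1: Estimate of the drift.} By \eqref{4.dens} and \eqref{4.u},
\begin{equation}\label{4.good}
  \|P_{t_2}\mu_t\|_\infty\le\|P_{\tau_*}\mu_t\|_\infty\le C\log^4N
  \quad\mbox{for }0\le t\le T_*.
\end{equation}
Hence Lemma \ref{lem.pois} applies to $X(t)$. For $t\ge t_0$, Lemma
\ref{lem.smooth}, \eqref{4.u}, and $\|W_\beta*\rho-\rho\|_Y\le C\beta^2$ give
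$\|W_\beta*P_{t_2}\mu-\rho\|_Y\le\|e\|_Y+C\eps$. We infer from Lemma \ref{lem.K}
and \eqref{2.comp} that
$$
  \|\na\K_\zeta*F_M(W_\beta*P_{t_2}\mu)+V\|_\infty\le C(\|e\|_Y+\eps).
$$
Moreover, $\|P_{t_2}V-V\|_\infty\le Ct_2$ and $|V(X_i)-V(\bar X_i)|\le Ct_1$.
Therefore, on $[t_0,T_*]$,
\begin{equation}\label{4.r}
  S_{t_2}b_i(X)=V(\bar X_i)+r_i,\quad\mbox{where }|r_i|\le C(\|e\|_Y+\eps).
\end{equation}

{\em Step 2: Estimate of $e$.} By It\^o's formula,
\begin{align*}
  de&=\big(\sigma\Delta e-\diver(Ve+\mathcal E)\big)dt+d\mathcal M,\\
  \mathcal E(y)&=\frac1N\sum_ip_{t_1}(y-\bar X_i)\big(V(\bar X_i)-V(y)+r_i\big).
\end{align*}
Since $(1+|z|/\sqrt{t_1})p_{t_1}(z)\le Cp_{2t_1}(z)$, we have
$|\mathcal E|\le C(\sqrt{t_1}+\max_i|r_i|)P_{t_1}u$. On $[t_0,T_*]$, the function
$u$ is a bounded probability density, so
$\|Ve+\mathcal E\|_Z\le C(\|e\|_Y+\eps)$. Duhamel's formula, \eqref{2.heat}, and
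\eqref{4.mart} lead to
$$
  \|e(t)\|_Y\le C\eps(t-t_0)^{-\theta/2}
  +C\int_{t_0}^t(t-\tau)^{-(1+\theta)/2}\|e(\tau)\|_Yd\tau.
$$
By Lemma \ref{lem.gron}, $\|e(t)\|_Y\le C\eps(t-t_0)^{-\theta/2}$. Using Duhamel's
formula once more,
$$
  \|e(t)\|_\infty\le C\eps
  +C\eps\int_{t_0}^t(t-\tau)^{-1/2}(\tau-t_0)^{-\theta/2}d\tau\le C\eps.
$$
Since $\rho\le R_*$ and $\eps$ is small, continuity in time implies that $T_*=T$.

{\em Step 3: End of the proof.} By (H4), $\sqrt{\tau_*}\le C\beta$. Thus
\eqref{4.good} gives $n_i(X(t))\le CM\log^4N<M\log^5N$ for all $i$ and $t\le T$.
The truncation \eqref{3.b} is never active, and $X=X^N$ by pathwise uniqueness.

On $[0,t_0]$, \eqref{4.repl} gives $|X_i-\widehat X_i^M|\le Lt_0^{1/2}\le\eps$. On
$[t_0,T]$, we use \eqref{4.r}, the bound $\int_{t_0}^T|r_i|dt\le C\eps$, the
Lipschitz continuity of $V$, and Gronwall's lemma to find that
$|\bar X_i-\widehat X_i^M|\le C\eps$. As $|E_i|\le\eps$, we have shown that
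w.o.p.
$$
  \sup_{0<t<T}\max_i|(X_i^N-\widehat X_i^M)(t)|\le C\eps.
$$
On the exceptional event, the left-hand side is at most $CN^2$ by
\eqref{3.crude}. This proves \eqref{1.errM}. Finally, \eqref{2.exp} and
\eqref{2.stab} give $|\widehat X_i^M-\widehat X_i^\infty|\le C/M$, and
\eqref{1.err} follows. \qed

\subsection{Proof of Theorems \ref{thm.sharp} and \ref{thm.chaos}}

If $M\to\lambda\in(0,\infty)$, then $\beta\to0$, and $F_M\to F_\lambda$ in
$C^1([0,R_*])$ by Lemma \ref{lem.F}. Theorem \ref{thm.sharp}~(i) follows from
\eqref{1.errM}, \eqref{2.stab}, and Lemma \ref{lem.differ}~(i). In the setting of
part (ii), the right-hand side of \eqref{1.errM} is at most $CN^{-c}=o(1/M)$. The
claim follows from Lemma \ref{lem.differ}~(ii) and the triangle inequality.

For Theorem \ref{thm.chaos}, we use the following result
\cite[Theorem 1 and Section 2.5]{CHJZ22}. Under the stated assumptions, there
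exist $\sigma_n\to0$ and a weak solution $\rho$ to \eqref{1.eq} such that
$\int\rho_{\sigma_n}(t)\phi\,dx\to\int\rho(t)\phi\,dx$ uniformly in $t\in[0,T]$
for every $\phi\in L^\infty(\R^d)$. In particular, $\rho$ is weakly continuous in
time, and $\rho_{\sigma_n}(t)^{\otimes k}\to\rho(t)^{\otimes k}$ weakly and
uniformly in $t$.

For fixed $n$, the vector $(\widehat X^\infty_1,\ldots,\widehat X^\infty_k)(t)$
has the law $\rho_{\sigma_n}(t)^{\otimes k}$, and the right-hand side of
\eqref{1.err} tends to zero. This gives the iterated limit. Now choose an
increasing sequence $N_n$ such that the left-hand side of \eqref{1.err}, with
$\sigma=\sigma_n$, is at most $1/n$ for $N\ge N_n$. The single limit holds with
$n(N)=\max\{n:N_n\le N\}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Auxiliary results}\label{sec.aux}

The first lemma is a special case of \cite[Lemma 7.1.1]{Hen81}.

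\begin{lemma}[Singular Gronwall inequality]\label{lem.gron}
Let $0\le\theta_1,\theta_2<1$, and let $y\ge0$ be integrable on $(0,T')$ with
$T'\le T$. If $y(t)\le C_0t^{-\theta_1}+C_1\int_0^t(t-\tau)^{-\theta_2}y(\tau)d\tau$,
then $y(t)\le C_2C_0t^{-\theta_1}$, where $C_2$ only depends on $\theta_1$,
$\theta_2$, $C_1$, and $T$.
\end{lemma}

\begin{lemma}[Bernstein inequality]\label{lem.bern}
Let $\Sigma$ be a sum of independent random variables with values in
$[0,\kappa]$, and let $0<\delta\le1$. Then w.o.p.\
$|\Sigma-\E\Sigma|\le\delta\E\Sigma+\kappa\delta^{-1}\log^2N$.
\end{lemma}

\begin{proof}
Call the right-hand side $y$. The variance of $\Sigma$ is at most
$\kappa\E\Sigma\le\kappa y/\delta$. The classical Bernstein inequality bounds the
probability of failure by $2\exp(-\delta y/(3\kappa))\le2\exp(-\frac13\log^2N)$.
\end{proof}

The last lemma is a simple variant of stochastic sewing \cite{Le20}.

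\begin{lemma}[Stochastic sewing]\label{lem.sew}
Let $g$ be a continuous $(\mathcal F_t)$-adapted process with $|g|\le CN^2$ on an
interval $I_0$ of length at most one, and let $\kappa\ge1/N$. Suppose that
$|\E(\int_Ig\,dt\,|\,\mathcal F_{\min I})|\le\kappa|I|^{1/2}$ for all intervals
$I\subset I_0$. Then w.o.p.\ $|\int_{I_0}g\,dt|\le C\kappa|I_0|^{1/2}\log^2N$.
\end{lemma}

\begin{proof}
Let $\Sigma_l$ be the sum of $\E(\int_Ig\,dt\,|\,\mathcal F_{\min I})$ over the
$2^l$ dyadic subintervals of generation $l$, and let $l_*$ be the least integer
with $2^{l_*}\ge N^8$. We have $|\Sigma_0|\le\kappa|I_0|^{1/2}$. The difference
$\Sigma_{l+1}-\Sigma_l$ is a sum of $2^l$ martingale increments, each bounded by
$C\kappa(2^{-l}|I_0|)^{1/2}$. By the bound for $g$, the same is true for
$\int_{I_0}g\,dt-\Sigma_{l_*}$ with $l=l_*$. By Azuma's inequality, each of these
$l_*+1\le C\log N$ sums is w.o.p.\ at most $\kappa|I_0|^{1/2}\log N$.
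\end{proof}

\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
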